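\documentclass{amsart}
\usepackage{mathrsfs}
\usepackage[all]{xy}
\usepackage{amssymb}

\newcommand{\Aff}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qlb}{\bar{\mathbb{Q}}_\ell}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tcN}{{\tilde{\mathcal{N}}}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bb}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathrm{H}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Db}{\mathrm{D}}
\newcommand{\Spr}{\mathbf{Spr}}
\newcommand{\PN}{\mathrm{P}_G(\cN)}
\newcommand{\Sh}{\mathrm{Sh}_G(\cB)}
\newcommand{\treg}{\ft^*_{\mathrm{reg}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\simto}{\mathrel{\overset{\sim}{\to}}}

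\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ad}{ad}

\title{Ext-groups on the nilpotent cone via hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar proved that a natural functor from sheaves on the nilpotent cone to sheaves on the flag variety is exact, and that it identifies Ext-groups between Springer perverse sheaves with Weyl group invariants. We deduce both statements from one averaging lemma, Artin's vanishing theorem, and a dimension count. Neither hyperbolic localization nor the convolution algebra of the Steinberg variety is needed.
\end{abstract}

\maketitle

\section{Introduction}
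\label{sect:intro}

Let $\Bbbk$ be an algebraically closed field, and let $G$ be a connected reductive group over $\Bbbk$ for which the characteristic is good. Write $\fg$ for its Lie algebra, $\cN$ for the nilpotent cone, $\cB$ for the flag variety, and $W$ for the Weyl group. The Springer resolution $\mu$ and the vector bundle projection $\pi$ form a correspondence
\[
\xymatrix{\cN & \tcN \ar[l]_{\mu} \ar[r]^{\pi} & \cB,}
\]
and hence give a functor between constructible derived categories
\[
\Phi = \pi_!\mu^*: \Db(\cN) \to \Db(\cB).
\]
Achar~\cite{a:gf} introduced $\Phi$ in order to explain the role of $\bH^\bullet(\cB)$ in the theory of Green functions. Our purpose is to give a short proof of his main theorem, which we now state. Let $\PN$ be the category of perverse sheaves on $\cN$ constructible along the $G$-orbits (see Section~\ref{subsect:conv}), $\Spr \subset \PN$ the Serre subcategory generated by the simple summands of the Springer sheaf $\bA$, and $\Sh$ the category of local systems on $\cB$.

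\begin{thm}[{\cite[Theorem~1.1]{a:gf}}]\label{thm:main}
The functor $\Phi$ sends $\PN$ to $\Sh$, and the resulting functor $\PN \to \Sh$ is exact. For $F,F' \in \Spr$, there are natural actions of $W$ on $\Phi(F)$, on $\Phi(F')$, and on $\Hom^i(\Phi(F),\Phi(F'))$, and the map induced by $\Phi$ is an isomorphism
\begin{equation}\label{eqn:main}
\Hom^i_{\Db(\cN)}(F,F') \simto \Hom^i_{\Db(\cB)}(\Phi(F),\Phi(F'))^W.
\end{equation}
For mixed sheaves over a finite field, this isomorphism commutes with Frobenius.
\end{thm}

The proof in~\cite{a:gf} has two substantial inputs. Exactness comes from Braden's hyperbolic localization theorem~\cite{bra:hl}, as it does in the later generalization~\cite{by:pr} of Lusztig's theorem on parabolic restriction~\cite[Theorem~4.4]{lus:cs1}. The isomorphism~\eqref{eqn:main} comes from the structure of the algebra $\Hom^\bullet(\bA,\bA)$. This algebra is identified with the homology of the Steinberg variety~\cite{cg:rtcg}, its degree-zero part is $\Qlb[W]$, and its commutation relations are given by a theorem of Douglass--R\"ohrle~\cite{dr:hsv} (see~\cite{lus:cls} for the equivariant analogue). The extension of~\eqref{eqn:main} to other blocks in~\cite{rr:ps} follows the same route.

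We replace both inputs by a single observation, Lemma~\ref{lem:key}. After pullback to $G/T \times \treg$, the complex $\Phi(F)$ agrees with the pullback of a complex $\hat F$ on $\fg^*$ whose stalks compare the cohomology of $F$ on $\cN$ and on a hyperplane section. Since $\cN$ is affine, Artin's theorem bounds these stalks from below, and exactness follows. Since the map $G/T \times \treg \to \fg^*$ is $W$-invariant, $W$ acts on $\Phi(F)$, and $\Phi$ carries morphisms of every degree to invariant ones. Finally, for $F' = \bA$ the map~\eqref{eqn:main} is injective by adjunction, and its two sides have the same total dimension.

The complex $\hat F$ is a kind of Fourier transform, and several of these ideas are old. Obtaining $W$-actions from a Fourier transform on the regular semisimple set goes back to Springer~\cite{spr:ts}, Hotta--Kashiwara~\cite{hk:ihs}, and Brylinski~\cite{bry:tc}. The closest precedent for Lemma~\ref{lem:key} is the combination of Lemmas~4.2 and~4.3 of Mirkovi\'c~\cite{mir:cs}, the second of which he attributes to Lusztig; this gives the analogous statement on stalks for the usual Fourier transform. Gunningham~\cite{gun:gst} used the Fourier transform in proving exactness of parabolic restriction for $D$-modules. Our kernel, which makes sense in every characteristic, is that of Wang's variant~\cite{wan:nft} of Laumon's homogeneous Fourier transform~\cite{lau:tfh}. We use no theorem about any of these transforms. What appears to be new is the use of the comparison as an isomorphism of functors over $G/T \times \treg$, which reduces~\eqref{eqn:main} to counting dimensions.

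Theorem~\ref{thm:main} is proved in Sections~\ref{sect:exact}--\ref{sect:weyl}. Section~\ref{sect:springer} is not needed for the proof. It matches our actions with those of~\cite{a:gf}, and along the way recovers the isomorphism $\Qlb[W] \simeq \End(\bA)$ and the Douglass--R\"ohrle relation.

\section{Preliminaries}
\label{sect:prelim}

\subsection{General conventions}
\label{subsect:conv}

For a variety $Y$ over $\Bbbk$, let $\Db(Y)$ be the ordinary (nonequivariant) bounded derived category of constructible $\Qlb$-sheaves, with $\ell$ invertible in $\Bbbk$. When $\Bbbk = \C$, one may use $\C$-sheaves in the classical topology instead. Functors are derived, $\bb_Y$ is the constant sheaf, and $\Hom^i(F,F') = \Hom(F,F'[i])$. We often write $F$ for a restriction of $F$.

Passing from $G$ to the simply connected cover of its derived group does not change $\cB$, $\tcN$, or $W$. It changes $\cN$ by a proper bijection (see~\cite[\S 2.7]{jan:no}), which has no effect on $\Db(\cN)$. We therefore assume that $G$ is semisimple and simply connected. As in~\cite[Remark~2.3]{a:gf}, the local systems allowed on nilpotent orbits are those that are equivariant for this group. Thus $\PN$ consists of the perverse sheaves on $\cN$ whose composition factors are $G$-equivariant.

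The mixed form of Theorem~\ref{thm:main}, for $G$ defined over $\F_q$, follows from the form over $\Bbbk = \bar\F_q$. Indeed, exactness can be tested over $\Bbbk$. The Hom-spaces of~\cite{a:gf} are those over $\Bbbk$ with their Frobenius action, and the map~\eqref{eqn:main} respects this action because $\Phi$ is defined over $\F_q$. If the pair $(B,T)$ below is chosen rational, then our constructions are defined over $\F_q$. So Frobenius normalizes the $W$-actions, and commutes with them when $G$ is split. From now on we work over $\Bbbk$ and omit Tate twists.

\subsection{Further notation}
\label{subsect:not}

Choose a Borel subgroup $B = TU$, with maximal torus $T$ and unipotent radical $U$, and let $\fb$, $\ft$, $\fu$ be the Lie algebras. Put $d = \dim \cB = \dim U$. We have
\[
\tcN = \{(x,gB) \mid x \in g\fu\}
\qquad\text{and}\qquad
\cN \cap \fb = \fu.
\]
Identify $\ft^*$ with the space of linear forms on $\fg$ that vanish on all root spaces. Choose root vectors $e_\alpha$ so that $h_\alpha = [e_\alpha,e_{-\alpha}]$ is the differential of the coroot $\alpha^\vee$. As $G$ is simply connected, each $h_\alpha$ is nonzero. Hence
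\[
\treg = \{\xi \in \ft^* \mid \xi(h_\alpha) \ne 0 \text{ for every root $\alpha$}\}
\]
is a nonempty $W$-stable open subset of $\ft^*$. The connected variety $X = G/T \times \treg$ comes with two maps
\[
\xymatrix{\fg^* & X \ar[l]_{a} \ar[r]^{p} & \cB,}
\qquad a(gT,\xi) = g\xi, \qquad p(gT,\xi) = gB.
\]
The group $W = N_G(T)/T$ acts on $X$ by $w(gT,\xi) = (g\dot w^{-1}T, w\xi)$, and
\begin{equation}\label{eqn:a-inv}
a \circ w = a \qquad\text{for all $w \in W$.}
\end{equation}
Two choices of $(B,T)$ are conjugate by an element that is unique up to $T$, so the data $(X,W,a,p)$ are independent of the choice, up to canonical isomorphism.

The following lemma is standard. Here $\fb^\perp \subset \fg^*$ is the annihilator of $\fb$.

\begin{lem}\label{lem:orbit}
For $\xi \in \treg$, the map $u \mapsto u\xi$ is an isomorphism $U \simto \xi + \fb^\perp$.
\end{lem}
\begin{proof}
The group $U$ fixes $\xi|_\fb$, so $U\xi \subset \xi + \fb^\perp$. For positive roots $\alpha,\beta$, the form $\xi \circ \ad(e_\alpha)$ takes the value $\delta_{\alpha\beta}\,\xi(h_\alpha)$ on $e_{-\beta}$. So the differential of the orbit map is injective, and the stabilizer of $\xi$ in $U$ is finite and reduced. This stabilizer is normalized by $T$, hence centralized by $T$, hence trivial. Orbits of a unipotent group on an affine variety are closed~\cite[Proposition~4.10]{bor:lag}, and $\dim \fb^\perp = d$, so the orbit is all of $\xi + \fb^\perp$.
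\end{proof}

\subsection{The Springer sheaf and the flag variety}
\label{subsect:facts}

The right adjoint of $\Phi$ is $\Psi = \mu_*\pi^!$, and the Springer sheaf is $\bA = \Psi(\bb_\cB) = \mu_*\bb_\tcN[2d]$. If $\epsilon: \Phi(\bA) \to \bb_\cB$ is the counit, the adjunction isomorphism reads
\begin{equation}\label{eqn:adj}
\Hom^i(F,\bA) \simto \Hom^i(\Phi(F),\bb_\cB),
\qquad f \mapsto \epsilon \circ \Phi(f).
\end{equation}
Besides the formalism of the six operations, we will use three classical facts.
\begin{enumerate}
\item[(F1)] (Artin vanishing~\cite[Corollaire~4.1.2]{bbd}.) If $F$ is a perverse sheaf on an affine variety $Y$, then $\bH^i_c(Y,F) = 0$ for $i < 0$.
\item[(F2)] The complex $\bA$ is a semisimple perverse sheaf~\cite{bm:rgw}.
\item[(F3)] The variety $\cB$ is simply connected, and $\bH^1(\cB) = 0$. Let $\kappa$ be the usual action of $W$ on $\bH^\bullet(\cB)$, defined by the isomorphism $\bH^\bullet(\cB) \simto \bH^\bullet(G/T)$. Then $\bH^\bullet(\cB)$ is the coinvariant algebra~\cite{dem:ise}, so $\kappa$ is the regular representation~\cite{che:ifg}.
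\end{enumerate}

\subsection{A Fourier-type transform}
\label{subsect:transform}

Let $j: \Aff^1 \smallsetminus \{1\} \to \Aff^1$ be the inclusion, and put $K = j_*\bb$. The stalk of $K$ at $0$ is $\Qlb$. By Verdier duality, the vanishing of the relative cohomology $\bH^\bullet(\Aff^1,\{1\})$ gives
\begin{equation}\label{eqn:k-van}
R\Gamma_c(\Aff^1,K) = 0.
\end{equation}
We also have the Gysin triangle
\begin{equation}\label{eqn:k-tri}
\bb_{\Aff^1} \to K \to \bb_{\{1\}}[-1] \to.
\end{equation}
Let $\ev: \cN \times \fg^* \to \Aff^1$ be the map $(x,\xi) \mapsto \xi(x)$. For $F \in \Db(\cN)$, define
\[
\hat F = \pr_{2!}(\pr_1^*F \otimes \ev^*K) \in \Db(\fg^*).
\]
The stalk of $\hat F$ at $\xi$ is $\hat F_\xi = R\Gamma_c(\cN, F \otimes \xi^*K)$, where $\xi$ is viewed as a map $\cN \to \Aff^1$.

\section{Exactness of $\Phi$}
\label{sect:exact}

This section establishes the first assertion of Theorem~\ref{thm:main}, in the following form.

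\begin{thm}\label{thm:exact}
For $F \in \PN$, the complex $\Phi(F)$ is a constant sheaf placed in degree $0$. In particular, $\Phi: \PN \to \Sh$ is exact.
\end{thm}

The proof rests on a comparison of $\Phi(F)$ with $\hat F$.

\begin{lem}\label{lem:key}
There is a morphism of triangulated functors $r_F: a^*\hat F \to p^*\Phi(F)$ from $\Db(\cN)$ to $\Db(X)$ that is an isomorphism for all $F \in \PN$.
\end{lem}
\begin{proof}
By base change, $a^*\hat F \simeq \pr_{2!}(\pr_1^*F \otimes \varphi^*K)$, where $\varphi: \cN \times X \to \Aff^1$ is given by $\varphi(x,gT,\xi) = (g\xi)(x)$. This function is zero on the closed subvariety
\[
\tcN \times_\cB X = \{(x,gT,\xi) \mid x \in g\fu\} \subset \cN \times X,
\]
so $\varphi^*K$ restricts there to the constant sheaf. Restriction to this subvariety, followed by base change along $p$, defines $r_F$.

To prove that $r_F$ is an isomorphism, we may assume that $F$ is simple, and hence $G$-equivariant. By equivariance, it is enough to consider the stalk at a point $(1T,\xi)$. There $r_F$ is the restriction map $R\Gamma_c(\cN,F \otimes \xi^*K) \to R\Gamma_c(\fu,F)$. So we must show that
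\[
C = R\Gamma_c(\cN \smallsetminus \fu,\, F \otimes \xi^*K)
\]
vanishes. Let $Y = (\cN \smallsetminus \fu) \times (\xi + \fb^\perp)$, and let $L$ be the restriction of $\pr_1^*F \otimes \ev^*K$ to $Y$. We compute $R\Gamma_c(Y,L)$ in two ways.

A point $x \in \cN \smallsetminus \fu$ does not lie in $\fb$, so $\ev(x,\cdot)$ is a nonconstant affine function on $\xi + \fb^\perp$. Taking this function as a coordinate, we see from~\eqref{eqn:k-van} and the K\"unneth formula that $R\Gamma_c(\{x\} \times (\xi + \fb^\perp), L) = 0$. This holds for every $x$, so $R\Gamma_c(Y,L) = 0$.

On the other hand, by Lemma~\ref{lem:orbit}, the map
\[
U \times (\cN \smallsetminus \fu) \to Y, \qquad (u,x) \mapsto (ux,u\xi),
\]
is an isomorphism. Since $F$ is $U$-equivariant and $\ev(ux,u\xi) = \xi(x)$, the pullback of $L$ is $\bb_U \boxtimes (F \otimes \xi^*K)$. As $U \simeq \Aff^d$, we get $R\Gamma_c(Y,L) \simeq C[-2d]$. Hence $C = 0$.
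\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
On $\cB$, an extension of constant sheaves is constant, so we may assume that $F$ is simple. The cohomology sheaves of $\Phi(F)$ are then $G$-equivariant, and therefore constant. If the top nonzero one is in degree $n$, then $\Hom^{-n}(\Phi(F),\bb_\cB) \ne 0$. By~\eqref{eqn:adj}, $\Hom^{-n}(F,\bA) \ne 0$. Both $F$ and $\bA$ are perverse, so $n \le 0$.

By Lemma~\ref{lem:key}, it remains to show that $H^i(\hat F_\xi) = 0$ for $i < 0$ and $\xi \in \treg$. Consider the hyperplane section $\cN_\xi = \{x \in \cN \mid \xi(x) = 1\}$. Its open complement and the triangle~\eqref{eqn:k-tri} give exact sequences
\begin{gather*}
\bH^{i-1}_c(\cN,F) \to \bH^{i-1}_c(\cN_\xi,F) \to \bH^i_c(\cN \smallsetminus \cN_\xi,F), \\
\bH^i_c(\cN,F) \to H^i(\hat F_\xi) \to \bH^{i-1}_c(\cN_\xi,F).
\end{gather*}
The varieties $\cN$ and $\cN \smallsetminus \cN_\xi$ are affine. For $i < 0$, (F1) shows that the outer terms of the first sequence vanish, and then so do the outer terms of the second.
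\end{proof}

\section{Action of the Weyl Group}
\label{sect:weyl}

We now construct the $W$-actions and prove~\eqref{eqn:main}. For $F \in \PN$, put $V(F) = \bH^0(\cB,\Phi(F))$. By Theorem~\ref{thm:exact} and Lemma~\ref{lem:key},
\[
\Phi(F) = V(F) \otimes \bb_\cB
\qquad\text{and}\qquad
a^*\hat F \simeq V(F) \otimes \bb_X.
\]

Let $E,E' \in \Db(\fg^*)$. By~\eqref{eqn:a-inv}, pullback along $w^{-1}: X \to X$ defines an action of $W$ on $\Hom^i(a^*E,a^*E')$. These actions are compatible with composition, and they fix every morphism pulled back from $\fg^*$. In particular, since $\bb_X = a^*\bb_{\fg^*}$ and $X$ is connected, $W$ acts on
\[
\Hom(\bb_X,a^*\hat F) \simeq V(F),
\]
and hence on $\Phi(F)$. For $F,F' \in \PN$, we let $W$ act on
\[
\Hom^i(\Phi(F),\Phi(F')) = \Hom(V(F),V(F')) \otimes \bH^i(\cB)
\]
diagonally, using $\kappa$ on the last factor. The case $i = 0$ of the next lemma says that the action on $\Phi(F)$ is natural in $F$.

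\begin{lem}\label{lem:invariant}
For $F,F' \in \PN$ and $f \in \Hom^i(F,F')$, the morphism $\Phi(f)$ is $W$-invariant.
\end{lem}
\begin{proof}
Pullback by $p$, followed by the isomorphisms $r_F$ and $r_{F'}$, gives a map
\[
\Hom^i(\Phi(F),\Phi(F')) \to \Hom^i(a^*\hat F,a^*\hat F') \simeq \Hom(V(F),V(F')) \otimes \bH^i(X).
\]
The last isomorphism is $W$-equivariant, because the actions are compatible with composition. In these terms, the map is $\id \otimes p^*$. Now $p^*: \bH^i(\cB) \simeq \bH^i(G/T) \to \bH^i(X)$ is equivariant and injective, since the projection $X \to G/T$ is equivariant and has a section. It therefore suffices to show that the image of $\Phi(f)$ is invariant. By naturality of $r$, that image is $a^*\hat f$, which is pulled back from $\fg^*$.
\end{proof}

\begin{lem}\label{lem:rank}
We have $\dim V(\bA) = |W|$.
\end{lem}
\begin{proof}
The stalk of $\Phi(\bA)$ at $1B$ is $R\Gamma_c(\mu^{-1}(\fu),\bb)[2d]$. It lies in degree $0$ by Theorem~\ref{thm:exact}, so $\dim V(\bA)$ is the compactly supported Euler characteristic of
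\[
\mu^{-1}(\fu) = \{(x,gB) \mid x \in \fu \cap g\fu\}.
\]
Over each of the $|W|$ Bruhat cells of $\cB$, this variety is a vector bundle. Each cell therefore contributes $1$.
\end{proof}

The following result completes the proof of Theorem~\ref{thm:main}. Note that $F$ need not lie in $\Spr$.

\begin{thm}\label{thm:ext}
For $F \in \PN$ and $F' \in \Spr$, the functor $\Phi$ induces an isomorphism
\[
\Hom^i(F,F') \simto \Hom^i(\Phi(F),\Phi(F'))^W.
\]
\end{thm}
\begin{proof}
The map lands in the invariants by Lemma~\ref{lem:invariant}. Suppose first that $F' = \bA$. The map is then injective, because the isomorphism~\eqref{eqn:adj} factors through it. We compare dimensions, summing over all $i$. By~\eqref{eqn:adj},
\[
\dim \Hom^\bullet(F,\bA) = \dim \bigl(V(F)^* \otimes \bH^\bullet(\cB)\bigr) = \dim V(F) \cdot |W|.
\]
Since $\bH^\bullet(\cB)$ is the regular representation, we have $\dim (M \otimes \bH^\bullet(\cB))^W = \dim M$ for any representation $M$ of $W$. So, by Lemma~\ref{lem:rank},
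\[
\dim \Hom^\bullet(\Phi(F),\Phi(\bA))^W = \dim \Hom(V(F),V(\bA)) = \dim V(F) \cdot |W|.
\]
The theorem therefore holds for $F' = \bA$, and hence for every direct summand of a finite sum of copies of $\bA$. This covers all of $\Spr$, because $\bA$ is semisimple and $\Hom^1(\bA,\bA) \simeq V(\bA)^* \otimes \bH^1(\cB) = 0$.
\end{proof}

\section{Comparison with the Springer Action}
\label{sect:springer}

In~\cite{a:gf}, the $W$-actions are derived from an action $\sigma$ on $\bA$ that induces $\kappa$ on the stalk $\bA_0 = \bH^\bullet(\cB)[2d]$; see~\cite[\S 2.4]{a:gf}. We show that the action of Section~\ref{sect:weyl} comes from the same $\sigma$, up to the sign character. Comparing actions by means of this stalk is a classical device; see~\cite[\S 4]{ahjr:wga} and the references there.

\begin{prop}\label{prop:springer}
There is a unique action $\sigma: W \to \Aut(\bA)$ inducing $\kappa$ on $\bA_0$. It gives an isomorphism $\Qlb[W] \simto \End(\bA)$, and it satisfies
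\begin{equation}\label{eqn:dr}
\sigma(w) \circ \Psi(c) = \Psi(\kappa(w)c) \circ \sigma(w)
\qquad\text{for $c \in \bH^\bullet(\cB)$.}
\end{equation}
For $F \in \PN$, the isomorphism $\Hom(F,\bA) \simeq V(F)^*$ of~\eqref{eqn:adj} carries $\sigma \otimes \sgn$ to the dual of the action of Section~\ref{sect:weyl}.
\end{prop}
\begin{proof}
Use~\eqref{eqn:adj} to transport the diagonal action on $V(F)^* \otimes \bH^\bullet(\cB)$ to $\Hom^\bullet(F,\bA)$, and put $\tau(w) = w \cdot \id_\bA \in \End(\bA)$. By Lemma~\ref{lem:invariant}, these actions commute with precomposition by morphisms of any degree. Hence $w \cdot f = \tau(w) \circ f$ for all $f \in \Hom^\bullet(F,\bA)$; in particular, $\tau$ is an action of $W$ on $\bA$. Under~\eqref{eqn:adj}, postcomposition with $\Psi(c)$ corresponds to multiplication by $c$. Applying $w$ to $\Psi(c) \circ \id_\bA$, we find that $\tau$ satisfies~\eqref{eqn:dr}.

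On the stalk $\bA_0$, the morphism $\Psi(c)$ is multiplication by $c$, and $\tau$ acts on the line $\bH^0(\cB)$ by some character $\eta$. So~\eqref{eqn:dr} shows that $\tau$ induces $\kappa \otimes \eta$ on $\bA_0$. Put $\sigma = \tau \otimes \eta^{-1}$. The composition
\[
\Qlb[W] \xrightarrow{\ \sigma\ } \End(\bA) \to \End(\bH^\bullet(\cB))
\]
is injective by (F3), and $\dim \End(\bA) = \dim V(\bA) = |W|$. Thus the first map is bijective and the second is injective. This also proves uniqueness.

To find $\eta$, let $F$ be the skyscraper sheaf at $0$. Then $\hat F = \bb_{\fg^*}$, so $V(F)$ is the trivial representation, and there is a nonzero morphism $F \to \bA$ fixed by $\tau$. This morphism is split injective by (F2), so it gives a nonzero $\tau$-fixed vector in $H^0(\bA_0) = \bH^{2d}(\cB)$. Since $\kappa$ acts on this line by $\sgn$, we have $\eta = \sgn$.
\end{proof}

We may thus write $\bA \simeq \bigoplus_{\chi \in \Irr(W)} \IC_\chi \otimes V_\chi$ under $\sigma$, with the same labeling of simple perverse sheaves as in~\cite{a:gf}, and then $V(\IC_\chi) \simeq V_\chi^* \otimes \sgn$. Twisting the action on every $\Phi(F)$ by $\sgn$ gives the normalization $\Phi(\IC_\chi) \simeq \bb_\cB \otimes V_\chi^*$ of~\cite[Proposition~4.1]{a:gf}, and leaves the actions on Hom-spaces unchanged. Theorem~\ref{thm:ext} therefore yields
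\[
\Hom^i(\IC_\chi,\IC_\psi) \simeq (V_\chi \otimes \bH^i(\cB) \otimes V_\psi^*)^W,
\]
which is the formula of~\cite[Theorem~4.6]{a:gf}. The relation~\eqref{eqn:dr} is the theorem of Douglass--R\"ohrle, in the form given in~\cite[Lemma~4.4]{a:gf}.

\end{document}
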